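\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem~A}
\newtheorem*{theoremB}{Theorem~B}
\newtheorem*{corollaryC}{Corollary~C}
\newtheorem*{corollaryD}{Corollary~D}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sY}{\mathscr{Y}}
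\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\hh}{\widehat{h}}
\DeclareMathOperator{\adeg}{\widehat{deg}}
\DeclareMathOperator{\inst}{inst}
\DeclareMathOperator{\gh}{gh}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Gal}{Gal}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{On Kronecker's theorem for vector bundles on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 14G40; Secondary 11G50, 14H60}

\begin{document}

\begin{abstract}
We show that the infimum of the arithmetic discriminant over all Hermitian models is zero for a class of syzygy bundles on the Fermat curves. Consequently, the analogue of Kronecker's theorem fails in rank two: there are stable bundles of canonical height zero whose projective unitary monodromy is dense.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

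Let $X$ be a smooth, projective, geometrically connected curve over a number field $K$, and let $E$ be a vector bundle of rank two on $X$.
A \emph{Hermitian model} of $E$ consists of an arithmetic surface $\sY$, a finite morphism $\pi:\sY_{\QQ}\to X$, and a Hermitian vector bundle $\overline{\sE}$ on $\sY$ extending $\pi^*E$ (the conventions are fixed in \S\ref{sec:disc}).
Its \emph{discriminant} is
\[
 \Delta(\overline{\sE}):=\frac{\adeg\bigl(4\widehat{c}_2(\overline{\sE})-\widehat{c}_1(\overline{\sE})^2\bigr)}{[K:\QQ]\deg\pi}.
\]
Suppose that $E$ is semistable.
Then $\Delta(\overline{\sE})\geq 0$ by the arithmetic Bogomolov--Gieseker inequality of Miyaoka, Moriwaki \cite{Moriwaki} and Soul\'e \cite{Soule}, and we call
\[
 \hh(E):=\inf\{\Delta(\overline{\sE})\mid\text{$\overline{\sE}$ is a Hermitian model of $E$}\}\geq 0
\]
the \emph{canonical height} of $E$.
Gasbarri \cite{Gasbarri} used Arakelov theory to construct heights on the moduli spaces of semistable bundles.
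Recently, S.-W. Zhang \cite{Zhang} extended the inequality to nef line bundles on fibrations over curves, and proposed the corresponding infimum as a canonical height on parameter spaces.

For a line bundle of degree zero, the infimum of $-\adeg\widehat{c}_1^{\,2}$ is a positive multiple of the N\'eron--Tate height, by Faltings \cite{Faltings} and Hriljac \cite{Hriljac}.
Kronecker's theorem then says that it vanishes exactly when the unitary monodromy is finite.
We ask whether this persists in higher rank: \emph{must a stable bundle of canonical height zero have finite projective monodromy?}
In other words, can the Bogomolov--Gieseker inequality be improved by a positive constant whenever the monodromy is infinite?
We have not seen this stated as a conjecture, and we know of no earlier computation of the infimum for a bundle with dense monodromy.
The purpose of this paper is to show that the answer is no.

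Let $H_i:=\{x_i=0\}\subset\PP^2_{\ZZ}$.
For $a=(a_0,a_1,a_2)\in\ZZ_{\geq 0}^3$, the bundle of syzygies of $x_0^{a_0},x_1^{a_1},x_2^{a_2}$ is
\[
 \sS_a:=\Bigl\{(f_0,f_1,f_2)\in\bigoplus_{i=0}^2\cO_{\PP^2_{\ZZ}}(-a_iH_i)\Bigm| f_0+f_1+f_2=0\Bigr\}.
\]
Let $X$ be the Fermat curve $x_0^N+x_1^N+x_2^N=0$ over $\QQ$, and put $E_a:=\sS_a|_X$.
Let $\Theta$ be the open tetrahedron of those $w=(w_0,w_1,w_2)\in\RR^3$ for which
\[
 \max\{w_0,w_1,w_2\}<\sigma<1,\qquad\text{where }\sigma:=\tfrac12(w_0+w_1+w_2).
\]

\begin{theoremA}[Theorem~\ref{thm:main}]
If $a/N\in\Theta$, then $E_a$ is semistable and $\hh(E_a)=0$.
\end{theoremA}

We also determine the contribution of each prime.
Define
\[
 \delta(w):=\max\Bigl\{0,\ 1-\min_l\sum_{i=0}^2|w_i-l_i|\Bigr\},
\]
where $l$ runs over the points of $\ZZ^3$ with $l_0+l_1+l_2$ odd.
For a set $T$ of primes, let $\hh_T(E_a)$ be the infimum of $\Delta$ over the Hermitian models that coincide with $\sS_a$ above every $p\in T$.

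\begin{theoremB}[Theorem~\ref{thm:main}]
If $w:=a/N\in\Theta$, then for every set $T$ of primes we have
\[
 \hh_T(E_a)=2N^2\sum_{p\in T}\sum_{j\geq 1}\frac{\delta(p^jw)}{p^{2j}}\log p.
\]
\end{theoremB}

The simplest case, $\sS_{(1,1,1)}=\Omega_{\PP^2}$, already answers the question.

\begin{corollaryC}[Corollary~\ref{cor:kronecker}]
Let $N=4$ or $N\geq 6$, and let $E:=\Omega_{\PP^2}|_X$.
Then $E$ is stable, its projective monodromy is dense in $\mathrm{PU}(2)$, and $\hh(E)=0$.
The infimum is not attained.
\end{corollaryC}

Zhang's infimum is taken over the relatively ample Hermitian models of a line bundle on $\PP(E)$, and involves no covering of $X$.
It vanishes as well.

\begin{corollaryD}[Corollary~\ref{cor:zhang}]
Let $E$ be as in Corollary~C, and let $L:=\cO(1)-\frac12\det E$ on $\PP(E)$.
Then $L^2=0$ and $L$ has positive degree on every curve, while the infimum of $-\overline{L}^3$ over the relatively ample Hermitian models of $L$ is zero.
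\end{corollaryD}

Several ingredients of the proof have a history.
The function $\delta$ comes from Han's theorem on syzygy gaps in characteristic $p$ (see \cite{HanMonsky,Monsky}), and Brenner \cite{Brenner} used syzygy bundles on Fermat curves to produce reductions that are not strongly semistable for infinitely many $p$.
We convert this instability into a decrease of the discriminant by elementary modifications in the manner of Langton \cite{Langton}, performed on coverings as in Deninger--Werner \cite{DW}.
To collect the contributions of all powers of $p$, we carry out the modifications over the Witt vectors, following the pattern of the Breuil--Kisin--Fargues modules \cite{BMS}.The archimedean term is in substance the Liouville action of a sphere with three cone points, which was computed in \cite{ZZ} and interpreted as a height by Andreasson--Berman \cite{AB}.
Its exact cancellation against a sum over the primes resembles Colmez's product formula \cite{Colmez} and the conjectures of Maillot--Roessler \cite{MR}, neither of which is used here.
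We do not know how to describe all bundles of height zero.

The sections are arranged in the following way.
In \S\ref{sec:disc}, we recall three facts about arithmetic discriminants.
In \S\ref{sec:syz}, we study the stability of the bundles $E_a$.
In \S\ref{sec:witt}, we construct the modifications at a prime (Proposition~\ref{prop:witt}).
In \S\ref{sec:arch}, we construct the metrics (Proposition~\ref{prop:arch}).
In \S\ref{sec:sum}, we compare the two contributions (Proposition~\ref{prop:sum}).
Theorems~A and B and Corollaries~C and D are proved in \S\ref{sec:main}.

\section{Arithmetic discriminants}\label{sec:disc}

An \emph{arithmetic surface} is a regular integral scheme of dimension two, flat and projective over $\ZZ$.
Hermitian metrics are smooth and invariant under complex conjugation, and the arithmetic Chern classes are those of Gillet--Soul\'e \cite{GS}.
By the projection formula, $\Delta(\overline{\sE})$ is unchanged when $\overline{\sE}$ is pulled back by a surjective morphism of arithmetic surfaces.
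By resolution of singularities \cite{Lipman}, we may therefore assume that any finite number of models live on one surface.
Two models \emph{coincide above $p$} if, on some such surface $\sY$, they agree on $\sY\otimes\ZZ_{(p)}$ as extensions of $\pi^*E$.
Any two models coincide above all but finitely many primes.

\begin{theorem}[\cite{Moriwaki,Soule}]\label{thm:BG}
If $E$ is semistable, then $\Delta(\overline{\sE})\geq 0$ for every Hermitian model $\overline{\sE}$ of $E$.
\end{theorem}

From now on $K=\QQ$.
For a line bundle on an effective divisor lying above $p$, we write $\adeg$ for $\log p$ times its degree over $\mathbb{F}_p$.

\begin{lemma}\label{lem:elementary}
Let $D$ be an effective divisor on $\sY$, some multiple of which is $\dv(p)$.
Let $\sE\to\sQ$ be a surjection onto an invertible $\cO_D$-module, and let $\sE'$ be its kernel, with the same metric.
Then
\[
 \Delta(\overline{\sE}')-\Delta(\overline{\sE})=\frac{4\adeg\sQ-2\adeg(\det\sE|_D)}{\deg\pi}.
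\]
\end{lemma}

\begin{proof}
The sheaf $\sE'$ is locally free, and $D^2=0$.
By the Riemann--Roch theorem for $D\subset\sY$, passing from $\sE$ to $\sE'$ subtracts $D$ from $\widehat{c}_1$ and subtracts $\adeg\sQ$ from $\adeg\widehat{\mathrm{ch}}_2$.
Now use $4\widehat{c}_2-\widehat{c}_1^{\,2}=\widehat{c}_1^{\,2}-4\widehat{\mathrm{ch}}_2$.
\end{proof}

Next, let $0\to\sF'\to\sE\to\sF''\to 0$ be an extension of line bundles.
Give $\sF'$ and $\sF''$ the induced metrics, and set $\overline{\sT}:=\overline{\sF}''\otimes(\overline{\sF}')^{-1}$.
Choose a local coordinate $z$ on $\sY(\CC)$ and a local holomorphic frame $e',e''$ of $\sE$ with $e'\in\sF'$.
Let $\chi$ be the function for which $e''-\chi e'$ is orthogonal to $e'$, and let $\tau$ be the section $e''\otimes(e')^{-1}$ of $\sT$.
The Bott--Chern class of $c_2$ for this extension is given by the square of the second fundamental form (\cite{Deligne,GS}).
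Explicitly,
\begin{equation}\label{eqn:BC}
 \adeg\bigl(4\widehat{c}_2(\overline{\sE})-\widehat{c}_1(\overline{\sE})^2\bigr)=-\adeg\widehat{c}_1(\overline{\sT})^2+\frac{2}{\pi}\int_{\sY(\CC)}\frac{|\partial_{\bar z}\chi|^2}{\|\tau\|^2}\,dA,
\end{equation}
where $dA$ is the Lebesgue measure in $z$.
For example, for the Euler sequence on $\PP^1_{\ZZ}$ the formula reads $0=-2+2$.

\section{Syzygy bundles on the Fermat curves}\label{sec:syz}

In the rest of the paper, $X$ is the Fermat curve of degree $N$.
We put
\[
 z:=-x_0^N/x_2^N,\qquad\text{so that}\qquad 1-z=-x_1^N/x_2^N.
\]
Geometrically, $z:X\to\PP^1$ is a Galois covering of degree $N^2$.
It pulls the points $P_0=0$, $P_1=1$, $P_2=\infty$ back to $NH_0$, $NH_1$, $NH_2$.
We have $\deg E_a=-N(a_0+a_1+a_2)$.
For a bundle $E$ of rank two, let $\inst(E)$ be the maximum of $0$ and the numbers $2\deg M-\deg E$, where $M$ runs over the line subbundles over the algebraic closure.

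\begin{lemma}\label{lem:semistable}
If $w=a/N\in\Theta$, then $E_a$ is semistable.
\end{lemma}

\begin{proof}
Suppose that $M\subset E_a$ satisfies $\deg M>\frac12\deg E_a=-\sigma N^2$.
Such a line subbundle is unique, so it is invariant under the Galois group of $z$.
Hence its generic fiber is given by a triple $(f_0:f_1:f_2)$ of binary forms on $\PP^1$, of some degree $r$, with sum zero and without common zero.
Saturating in $E_a$, we find
\[
 \deg M=-N^2\Bigl(r+\sum_{i=0}^2\max\{0,\,w_i-\operatorname{ord}_{P_i}f_i\}\Bigr).
\]
If $r\geq 1$, the expression in parentheses is at least $1>\sigma$.
If $r=0$, two of the $f_i$ are nonzero constants, and it is at least $2\sigma-\max_iw_i>\sigma$.
Both cases are contradictory.
\end{proof}

\begin{lemma}\label{lem:unstable}
For every $a\in\ZZ_{\geq 0}^3$, we have $\inst(E_a)\geq N^2\delta(a/N)$.
The same inequality holds in every characteristic prime to $N$.
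\end{lemma}

\begin{proof}
We may assume that $\sum_i|a_i/N-l_i|<1$ for some $l\in\ZZ^3$ with odd sum.
Then $l_i\geq 0$.
The bundle $E_{Nl}$ is the pull-back by $z$ of the kernel of $\bigoplus_i\cO_{\PP^1}(-l_iP_i)\to\cO_{\PP^1}$.
This kernel splits and has odd degree, so $\inst(E_{Nl})\geq N^2$.

If $b'$ is obtained from $b$ by adding one to $b_i$, then $E_b(-H_i)\subset E_{b'}\subset E_b$ and $\deg E_{b'}=\deg E_b-N$.
It follows that $|\inst(E_{b'})-\inst(E_b)|\leq N$.
Therefore $\inst(E_a)\geq N^2-N\sum_i|a_i-Nl_i|$.
\end{proof}

\begin{lemma}\label{lem:dense}
Suppose that $w=a/N\in\Theta$ and that $\delta(mw)>0$ for some integer $m$ prime to $2N$.
Then $\delta(pw)>0$ for infinitely many primes $p$, and the pull-back of $E_a$ to every finite covering of $X_{\overline{\QQ}}$ is stable.
The projective unitary representation attached to $E_a$ by Narasimhan--Seshadri \cite{NS} has dense image.
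\end{lemma}

\begin{proof}
The number $\delta(mw)$ depends only on $m$ modulo $2N$, so the first assertion follows from Dirichlet's theorem.
Suppose that $\pi^*E_a$ is not stable for some finite covering $\pi$.
It is semistable by Lemma~\ref{lem:semistable}, so it is an extension of two line bundles of equal degree.
The same is then true modulo almost every $p$, and also after pulling back by the Frobenius.
The Frobenius pull-back of $E_a$ modulo $p$ is $E_{pa}$, which is thus semistable for almost every $p$.
This contradicts Lemma~\ref{lem:unstable}.

Finally, a subgroup of $\mathrm{PU}(2)$ that is not dense has a subgroup of finite index contained in a torus.
In that case $E_a$ would split on a finite \'etale covering.
\end{proof}

\section{Modifications over the Witt vectors}\label{sec:witt}

In this section we fix a prime $p$ and prove the following.

\begin{proposition}\label{prop:witt}
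Let $\overline{\sE}$ be a Hermitian model of $E_a$ that coincides with $\sS_a$ above $p$, and let $k\geq 1$.
Then there is a Hermitian model $\overline{\sE}'$, with the same metric and coinciding with $\sE$ above every other prime, such that
\[
 \Delta(\overline{\sE}')=\Delta(\overline{\sE})-2\sum_{j=1}^k\frac{\inst(E_{p^ja})}{p^{2j}}\log p.
\]
\end{proposition}

Here $\inst(E_{p^ja})$ is computed in characteristic zero.
Let $F$ be the function field of $X$, and let $\overline{F}$ be an algebraic closure.
For a subring $R\subset\overline{F}$, we denote by $W_j(R)$ the ring of $p$-typical Witt vectors $y=(y_0,\dots,y_j)$ of length $j+1$.
The ghost components
\[
 \gh_i(y):=y_0^{p^i}+py_1^{p^{i-1}}+\dots+p^iy_i\qquad(0\leq i\leq j)
\]
are ring homomorphisms, and they identify $W_j(\overline{F})$ with $\overline{F}^{j+1}$.
The Teichm\"uller lift $[c]$ satisfies $\gh_i([c])=c^{p^i}$.

Let $j\geq 1$, let $\zeta$ be a primitive $p^{j+1}$-th root of unity, and set
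\[
 \xi_j:=1+[\zeta]+\dots+[\zeta]^{p-1}\in W_j(\ZZ[\zeta]).
\]
Then $\gh_j(\xi_j)=0$.
For $i<j$ we have $\gh_i(\xi_j)=(\zeta^{p^{i+1}}-1)/(\zeta^{p^i}-1)$, and hence
\begin{equation}\label{eqn:xi}
 \gh_i(\xi_j)^{p^{j-i}}\in p\cdot\ZZ[\zeta]^{\times}.
\end{equation}
The next lemma is an elementary version of a result in \cite[\S 3]{BMS}.

\begin{lemma}\label{lem:kernel}
For every valuation ring $R$ of $\overline{F}$, the kernel of $\gh_j:W_j(R)\to R$ is generated by $\xi_j$.
\end{lemma}

\begin{proof}
Let $y$ be an element of the kernel with $y_0=\dots=y_{i-1}=0$.
We show that $y\in\xi_jW_j(R)$ by descending induction on $i$.
If $i=j$, then $y=0$.
If $i<j$, the equation $\gh_j(y)=0$ gives $y_i^{p^{j-i}}\in pR$.
By (\ref{eqn:xi}), we can write $y_i=\gh_i(\xi_j)c$ with $c\in R$.
Let $y'$ be the Witt vector whose $i$-th coordinate is $c$ and whose other coordinates are zero.
Then $y-\xi_jy'$ is killed by $\gh_0,\dots,\gh_i$ and by $\gh_j$, so the induction hypothesis applies to it.
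\end{proof}

Let $\fY$ be the Zariski--Riemann space of all valuation rings of $\overline{F}$.
It is quasi-compact, and the finite intersections of the sets $U(c):=\{R\mid c\in R\}$, with $c\in\overline{F}$, form a basis of its topology.
Given finitely many elements $c$ of $\overline{F}$, there is an arithmetic surface $\sY$, with function field between $F$ and $\overline{F}$, on which each of them defines a morphism to $\PP^1_{\ZZ}$.
The center map $\fY\to\sY$ is surjective, and $U(c)$ is the inverse image of the open set on which $c$ is regular.

Set $V:=\{f\in\QQ^3\mid f_0+f_1+f_2=0\}$, so that $V\otimes F$ is the generic fiber of every $E_a$.
A \emph{$W_j$-lattice} is a family $\fM=(\fM_R)_{R\in\fY}$ of $W_j(R)$-submodules of $V\otimes W_j(\overline{F})$ with the following property: locally on $\fY$, there is a single basis $b_1,b_2$ of $V\otimes W_j(\overline{F})$ such that
\[
 \fM_R=W_j(R)b_1\oplus W_j(R)b_2.
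\]
Finitely many bases suffice to cover $\fY$.
By the preceding paragraph, they and their transition matrices are defined on some $\sY$.
Thus, for each $i\leq j$, the local bases $\gh_i(b_1),\gh_i(b_2)$ define a vector bundle $\gh_i\fM$ on $\sY$.

\begin{lemma}\label{lem:step}
Let $\fM$ be a $W_j$-lattice with $j\geq 1$, and let $\ell\subset V\otimes\overline{F}$ be a line.
Let $\fM'_R$ be the image of $\{f\in\fM_R\mid\gh_j(f)\in\ell\}$ in $V\otimes W_{j-1}(\overline{F})$.
\begin{enumerate}
\item[\textup{(1)}] The family $\fM'$ is a $W_{j-1}$-lattice.
For $i<j$, the bundles $\gh_i\fM'$ and $\gh_i\fM$ agree where $p$ is invertible.
\item[\textup{(2)}] Put $D:=\dv(\gh_0(\xi_j))$.
On a suitable $\sY$, the quotient $\sN$ of $\gh_j\fM$ by the saturation of $\ell$ is a line bundle, the sheaf $\sQ:=\gh_0\fM/\gh_0\fM'$ is an invertible $\cO_D$-module, and $\sQ^{\otimes p^j}\cong\sN|_D$.
\end{enumerate}
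\end{lemma}

\begin{proof}
(1): Let $b_1,b_2$ be a basis of $\fM$ near a point $R$.
Since $R$ is a valuation ring, after possibly interchanging $b_1$ and $b_2$, the line $\ell$ is spanned by $\gh_j(b_1)+c\gh_j(b_2)$ with $c\in R$.
We replace $b_1$ by $b_1+[c^{1/p^j}]b_2$ and intersect the neighborhood with $U(c)$.
In this way we cover $\fY$ by finitely many basic open sets, on each of which $\fM$ has a basis with $\gh_j(b_1)\in\ell$.
By Lemma~\ref{lem:kernel}, the images of $b_1$ and $\xi_jb_2$ generate $\fM'_R$ there.
By (\ref{eqn:xi}), the element $\gh_i(\xi_j)$ divides $p$ for $i<j$.
Both assertions follow.

(2): Choose $\sY$ on which all these open sets, bases and transition matrices are defined.
Then $\sN$ is locally free with generator $\gh_j(b_2)$, and $\sQ$ is locally free over $\cO_D$ with generator $\gh_0(b_2)$.
On the overlap with another chart, write $b_2'=sb_1+db_2$, where $s$ and $d$ are Witt vectors with regular coordinates.
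The transition function of $\sN$ is $\gh_j(d)$, and that of $\sQ$ is $\gh_0(d)$.
We have $\gh_j(d)\equiv\gh_0(d)^{p^j}$ modulo $p$, and $p$ vanishes on $D$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:witt}]
For $R\in\fY$, scale the homogeneous coordinates of the generic point of $X$ so that all $x_i$ lie in $R$ and some $x_r$ equals one.
Set
\[
 \fM^{(k)}_R:=\Bigl\{f\in\bigoplus_{i=0}^2[x_i]^{a_i}W_k(R)\Bigm| f_0+f_1+f_2=0\Bigr\}.
\]
This module is independent of the scaling.
If $\epsilon_0,\epsilon_1,\epsilon_2$ denotes the standard basis of $\QQ^3$, the two vectors $[x_i]^{a_i}(\epsilon_i-\epsilon_r)$ with $i\neq r$ form a basis of it.
Hence $\fM^{(k)}$ is a $W_k$-lattice, and
\[
 \gh_j\fM^{(k)}=\sS_{p^ja}\qquad(0\leq j\leq k).
\]

Put $I_j:=\inst(E_{p^ja})$.
We define $\fM^{(j-1)}$ from $\fM^{(j)}$ successively for $j=k,\dots,1$.
If $I_j=0$, we take the image in $V\otimes W_{j-1}(\overline{F})$.
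If $I_j>0$, we apply Lemma~\ref{lem:step} to the generic fiber $\ell$ of the destabilizing line subbundle of $E_{p^ja}$.
Let $\sE_j$ be the model that coincides with $\gh_0\fM^{(j)}$ above $p$ and with $\sE$ elsewhere.
Then $\sE_k=\sE$, and $\sE_{j-1}=\sE_j$ when $I_j=0$.

Suppose that $I_j>0$.
By Lemma~\ref{lem:step}~(1), the bundle $\gh_j\fM^{(j)}$ is a model of $E_{p^ja}$.
In the notation of that lemma, we thus have
\[
 \deg\sN_{\QQ}=\tfrac12\bigl(p^j\deg E_a-I_j\bigr)\deg\pi.
\]
Since $p^jD=\dv(p)$ by (\ref{eqn:xi}), Lemma~\ref{lem:step}~(2) gives
\[
 \adeg\sQ=\frac{\deg\sN_{\QQ}}{p^{2j}}\log p,\qquad\adeg(\det\sE_j|_D)=\frac{\deg E_a\cdot\deg\pi}{p^j}\log p.
\]
By Lemma~\ref{lem:elementary}, we obtain $\Delta(\overline{\sE}_{j-1})-\Delta(\overline{\sE}_j)=-2I_jp^{-2j}\log p$.
It remains to set $\sE':=\sE_0$.
\end{proof}

\begin{remark}\label{rem:galois}
The destabilizing lines are defined over $F$, and the definition of the modules $\fM^{(j)}_R$ involves no choice.
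Hence $\fM^{(0)}_{gR}=g\fM^{(0)}_R$ for all $g\in\Gal(\overline{F}/F)$.
\end{remark}

\section{Metrics at the archimedean place}\label{sec:arch}

For $w\in\Theta$, we write
\[
 \lambda:=1-\sigma,\qquad v:=2\lambda=2-w_0-w_1-w_2,\qquad\alpha_i:=\sigma-w_i.
\]
The numbers $\lambda$, $\sigma$, $\alpha_i$ and $w_i$ all lie in $(0,1)$.
Put $\gamma(x):=\Gamma(x)/\Gamma(1-x)$ and
\begin{equation}\label{eqn:gi}
 g_i(w):=\log\frac{\gamma(\sigma)\gamma(\alpha_0)\gamma(\alpha_1)\gamma(\alpha_2)}{\gamma(w_i)^2\gamma(\alpha_i)^2}.
\end{equation}

\begin{proposition}\label{prop:arch}
There is a differentiable function $\Phi:\Theta\to\RR$ with the following properties.
\begin{enumerate}
\item[\textup{(1)}] If $w=a/N\in\Theta$, then $\inf_h\Delta(\sS_a,h)\leq N^2\Phi(w)$, where $h$ runs over the Hermitian metrics of $E_a$ on $X(\CC)$.
\item[\textup{(2)}] We have $\partial\Phi/\partial w_i=g_i(w)$ for $i=0,1,2$.
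\item[\textup{(3)}] For every $w\in\Theta$, $\Phi(sw)$ tends to zero as $s$ increases to $1/\sigma$.
\end{enumerate}
\end{proposition}

Let $\mathcal{P}_v$ be the set of continuous subharmonic functions $\varphi$ on $\CC$, invariant under conjugation, for which $\varphi(z)-v\log|z|$ has a finite limit at infinity.
We denote this limit by $\varphi(\infty)$, and we denote the probability measure $\frac{2}{\pi v}\partial_z\partial_{\bar z}\varphi\,dA$ by $\mu_{\varphi}$.
Set
\[
 \rho_{\varphi}:=e^{-2\varphi}|z|^{-2w_0}|1-z|^{-2w_1},\qquad Z_{\varphi}:=\int_{\CC}\rho_{\varphi}\,dA,
\]
and
\[
 G(\varphi):=v\varphi(\infty)+v\int\varphi\,d\mu_{\varphi}+v\log Z_{\varphi}.
\]
The first two terms of $G(\varphi)$ add up to the self-intersection number of the arithmetic divisor $(vP_2,2\varphi)$ on $\PP^1_{\ZZ}$.
Adding a constant to $\varphi$ does not change $G(\varphi)$.

\begin{lemma}\label{lem:test}
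If $w=a/N\in\Theta$ and $\varphi\in\mathcal{P}_v$, then
\[
 \inf_h\Delta(\sS_a,h)\leq N^2\Bigl(v-v\log\frac{v}{2\pi}-G(\varphi)\Bigr).
\]
\end{lemma}

\begin{proof}
The functional $G$ is continuous for uniform convergence in $\mathcal{P}_v$.
By regularization, we may assume that $\varphi-\frac{v}{2}\log(1+|z|^2)$ is smooth on $\PP^1(\CC)$.
We add a constant so that $Z_{\varphi}=2\pi/v$.

Let $\sY$ be a regular model of $X$ mapping to $\PP^2_{\ZZ}$, and consider the rational sections
\[
 e':=(z,1-z,-1),\qquad e'':=(1,-1,0)
\]
of $\sS_a$.
The monomials $x_i^{N-a_i}$ have no common zero, so $e'$ spans a subbundle $\sF'\cong\cO(-NH_2)$ on $\sY$.
The section $e'\wedge e''$ of $\det\sS_a$ has divisor $-\sum_ia_iH_i$.
In the notation of (\ref{eqn:BC}), we therefore have
\[
 \dv(\tau)=2NH_2-\sum_ia_iH_i=z^*(vP_2)-w_0\dv(z)-w_1\dv(1-z).
\]
Thus $\|\tau\|^2:=\rho_{\varphi}(z)$ defines a smooth metric on $\sT$, and
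\begin{equation}\label{eqn:T2}
 \adeg\widehat{c}_1(\overline{\sT})^2=N^2\bigl(G(\varphi)-v\log Z_{\varphi}\bigr).
\end{equation}

Let $\nu$ be a smooth, conjugation invariant probability density with compact support in $\CC\setminus\{0,1\}$, and put
\[
 \chi(z):=\int_{\CC}\frac{\nu(t)}{z-t}\,dA(t).
\]
Then $\partial_{\bar z}\chi=\pi\nu$, the function $\chi$ is holomorphic near $0$, $1$ and $\infty$, and $\chi=z^{-1}+O(z^{-2})$ at infinity.
We claim that $e''-\chi e'$ spans a smooth complement to $\sF'$ on all of $X(\CC)$.
Away from the $H_i$ this is clear.
Let $y$ be a local equation of $H_i$.
For $i=0,1$, a frame of $E_a$ is given by $e'$ and $y^{a_i}e''$, and $\chi$ is holomorphic.
For $i=2$, a frame is given by $e'/z$ and $y^{a_2}(e'-ze'')$, and
\[
 -zy^{a_2}(e''-\chi e')=y^{a_2}(e'-ze'')+y^{a_2}z^2(\chi-z^{-1})\cdot(e'/z).
\]
This proves the claim.

Choose metrics on $\sF'$ and $\sF''$ inducing the given one on $\sT$, and let $h$ be their orthogonal sum for this splitting.
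By (\ref{eqn:BC}) and (\ref{eqn:T2}),
\[
 N^{-2}\Delta(\sS_a,h)=-G(\varphi)+v\log Z_{\varphi}+2\pi\int_{\CC}\frac{\nu^2}{\rho_{\varphi}}\,dA.
\]
Take $\nu$ proportional to $\theta\rho_{\varphi}$, where the cut-off function $\theta$ increases to one.
The last term then tends to $2\pi/Z_{\varphi}=v$.
\end{proof}

We shall apply the lemma to $\varphi_w:=\log u$, where
\[
 u(z):=\int_{\CC}|t|^{2\alpha_0-2}|1-t|^{2\alpha_1-2}|t-z|^{2\lambda}\,dA(t)
\]
is an integral of Dotsenko--Fateev type \cite{DF}.
It converges because the integrand is $O(|t|^{-2-2\alpha_2})$ at infinity.
Recall the complex beta integral
\begin{equation}\label{eqn:beta}
 \int_{\CC}|t|^{2b-2}|1-t|^{2c-2}\,dA=\pi\gamma(b)\gamma(c)\gamma(1-b-c)\qquad(b,c>0,\ b+c<1).
\end{equation}

\begin{lemma}\label{lem:liouville}
The function $\varphi=\varphi_w$ belongs to $\mathcal{P}_v$.
It satisfies $\mu_{\varphi}=\rho_{\varphi}\,dA/Z_{\varphi}$ and
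\[
 \log Z_{\varphi}+2\varphi(P_i)+\log\frac{v}{2\pi}=g_i(w)\qquad(i=0,1,2).
\]
\end{lemma}

\begin{proof}
The function $u/(1+|z|^2)^{\lambda}$ is positive and continuous on $\PP^1(\CC)$, and $u$ is smooth on $\CC\setminus\{0,1\}$.
Put $C:=\gamma(\alpha_0)\gamma(\alpha_1)\gamma(\alpha_2)$.
Since $\gamma(1-x)=1/\gamma(x)$, the formula (\ref{eqn:beta}) gives
\begin{equation}\label{eqn:values}
 e^{\varphi(P_i)}=\frac{\pi C}{\gamma(w_i)\gamma(\alpha_i)}\qquad(i=0,1,2).
\end{equation}

Let $J(z,t)$ be the integrand defining $u$, and let
\[
 \mathcal{D}:=z(1-z)\partial_z^2+\bigl(w_0-(w_0+w_1)z\bigr)\partial_z+\lambda\alpha_2
\]
be the hypergeometric operator.
Direct differentiation gives
\[
 \mathcal{D}J=\lambda\,\partial_t\Bigl(\frac{t(1-t)}{t-z}\,J\Bigr).
\]
The boundary terms at $t=0,1,z,\infty$ vanish because $\alpha_0,\alpha_1,\lambda,\alpha_2>0$.
Hence $\mathcal{D}u=0$ on $\CC\setminus\{0,1\}$.
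As $u$ is real, it is locally a Hermitian form $\sum h_{rs}y_r\overline{y_s}$ in two holomorphic solutions $y_1,y_2$.
Their Wronskian is a multiple of $z^{-w_0}(1-z)^{-w_1}$, so
\begin{equation}\label{eqn:kappa}
 u\,\partial_z\partial_{\bar z}u-|\partial_zu|^2=\kappa\,|z|^{-2w_0}|1-z|^{-2w_1}
\end{equation}
for a real constant $\kappa$.

Near $z=0$ we take $y_1=1+O(z)$ and $y_2=z^{1-w_0}(1+O(z))$.
Since $u$ is single-valued, $h_{12}=0$.
Therefore $\kappa=u(0)\lim_{z\to 0}|z|^{2w_0}\partial_z\partial_{\bar z}u$.
Now $\partial_z\partial_{\bar z}u=\lambda^2\int J|t-z|^{-2}\,dA(t)$.
The substitution $t=zs$ and (\ref{eqn:beta}) show that the limit equals $\pi\lambda^2\gamma(\alpha_0)\gamma(\lambda)\gamma(w_0)$.
Together with (\ref{eqn:values}), this gives
\[
 \kappa=\pi^2\lambda^2C/\gamma(\sigma)>0.
\]

By (\ref{eqn:kappa}), we have $\partial_z\partial_{\bar z}\varphi=\kappa\rho_{\varphi}$ on $\CC\setminus\{0,1\}$.
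By continuity, $\varphi$ lies in $\mathcal{P}_v$ and $\mu_{\varphi}$ has no atom.
Thus $\mu_{\varphi}=\rho_{\varphi}\,dA/Z_{\varphi}$ and $Z_{\varphi}=\pi\lambda/\kappa$.
The last assertion follows from this value and (\ref{eqn:values}).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:arch}]
We define
\[
 \Phi(w):=v-v\log\frac{v}{2\pi}-G(\varphi_w).
\]
Then (1) is Lemma~\ref{lem:test}.

(2): Put $\psi_w:=(\varphi_w-\varphi_w(\infty))/v$ and $\mu_w:=\mu_{\varphi_w}$, so that $\psi_w(z)=\int\log|z-t|\,d\mu_w(t)$.
For $\psi\in\mathcal{P}_1$ with $\psi(\infty)=0$, set
\[
 \mathcal{G}(w,\psi):=v^2\int\psi\,d\mu_{\psi}+v\log\int_{\CC}e^{-2v\psi}|z|^{-2w_0}|1-z|^{-2w_1}\,dA.
\]
We have $G(\varphi_w)=\mathcal{G}(w,\psi_w)$.

\begin{claim}
As $w'\to w$, we have $\mathcal{G}(w,\psi_{w'})-\mathcal{G}(w,\psi_w)=o(|w'-w|)$.
\end{claim}

\begin{proof}
Let $d(z,t)\leq 1$ be the chordal distance.
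Then
\begin{equation}\label{eqn:chordal}
 \frac{u(z)}{(1+|z|^2)^{\lambda}}=\int_{\CC}d(z,t)^{v}\,(1+|t|^2)^{\lambda}|t|^{2\alpha_0-2}|1-t|^{2\alpha_1-2}\,dA(t).
\end{equation}
Locally in $w$, the derivatives of this expression with respect to $w$ are bounded uniformly in $z$.
Hence $\eta:=\psi_{w'}-\psi_w$ satisfies $\sup|\eta|=O(|w'-w|)$.
By Lemma~\ref{lem:liouville}, $\mu_{w'}$ tends to $\mu_w$ in total variation, and the difference in question equals
\[
 v^2\int\eta\,d(\mu_w+\mu_{w'})+v\log\int e^{-2v\eta}\,d\mu_w=v^2\int\eta\,d(\mu_{w'}-\mu_w)+O(\sup|\eta|^2).\qedhere
\]
\end{proof}

The partial derivatives of $\mathcal{G}$ with respect to $w$ are continuous in $(w,\psi)$.
By the claim, we may therefore differentiate $G(\varphi_w)$ while keeping $\psi=\psi_w$ fixed.
Since $\partial v/\partial w_0=-1$, we get
\begin{align*}
 \frac{\partial G(\varphi_w)}{\partial w_0}&=-2v\int\psi\,d\mu_w-\log Z_{v\psi}+2v\int\psi\,d\mu_w-2v\int\log|z|\,d\mu_w\\
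 &=-\log Z_{v\psi}-2v\psi(0)=-\log Z_{\varphi_w}-2\varphi_w(P_0).
\end{align*}
For $w_1$, the last integral is replaced by $\int\log|1-z|\,d\mu_w=\psi(1)$.
For $w_2$, it is absent, and $\psi(\infty)=0$.
So the same formula holds for each $i$, with $P_i$ in place of $P_0$.
Now (2) follows from Lemma~\ref{lem:liouville}.

(3): Along the segment in question, the $\alpha_i$ stay away from zero and the $w_i$ stay away from one.
Since $d^2\leq d^v\leq 1$, the function (\ref{eqn:chordal}) is bounded above and below by positive constants.
Hence $\varphi(\infty)$, $\log Z_{\varphi}$ and $\int\varphi\,d\mu_{\varphi}$ remain bounded.
It follows that $G=O(v)$, and $v$ tends to zero.
\end{proof}

\section{A summation over the primes}\label{sec:sum}

Let $\Lambda$ be the von Mangoldt function, and let $B$ be the function of period one that equals $x^2-x+\frac16$ on $[0,1]$.

\begin{lemma}\label{lem:delta}
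For all $w\in\RR^3$, we have
\[
 \delta(w)=B(0)-B(\sigma)+\sum_{i=0}^2\bigl(B(w_i)-B(\sigma-w_i)\bigr).
\]
\end{lemma}

\begin{proof}
Both sides are invariant under sign changes of the $w_i$ and under translations by integer vectors with even sum.
Using these, we first move $w$ into the cube $[0,1]^3$.
The cube is the union of $\overline{\Theta}$ and four corners.
The corners are permuted transitively by the maps replacing two coordinates $w_i,w_j$ by $1-w_i,1-w_j$.
So we may assume that either $w\in\overline{\Theta}$, or $w\in[0,1]^3$ and $\sigma\geq 1$.

The right-hand side vanishes identically when $B$ is replaced by the polynomial $x^2-x+\frac16$.
In the first case, all the arguments lie in $[0,1]$, and $\delta(w)=0$.
In the second case, only $\sigma$ can lie outside $[0,1]$.
The right-hand side is then $2\sigma-2=1-\sum_i|w_i-1|=\delta(w)$.
\end{proof}

\begin{proposition}\label{prop:sum}
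For every $w\in\Theta$, we have
\[
 \Phi(w)=2\sum_{m\geq 1}\frac{\Lambda(m)\delta(mw)}{m^2}.
\]
\end{proposition}

\begin{proof}
Denote the right-hand side by $\Sigma(w)$.
It is continuous on $\RR^3$.
If $\sigma=1$, the coordinates of $mw$ add up to $2m$, so $\delta(mw)=0$ for all $m$ and $\Sigma(w)=0$.
By Proposition~\ref{prop:arch}~(2) and (3), it suffices to show that $\partial\Sigma/\partial w_i=g_i$ on $\Theta$.

From $B(x)=\sum_{n\geq 1}\cos(2\pi nx)/(\pi n)^2$ and $\sum_{m\mid n}\Lambda(m)=\log n$, we obtain
\[
 H(x):=\sum_{m\geq 1}\frac{\Lambda(m)B(mx)}{m^2}=\sum_{n\geq 1}\frac{\log n}{(\pi n)^2}\cos(2\pi nx).
\]
The differentiated series converges locally uniformly on $(0,1)$.
By Kummer's Fourier expansion of $\log\Gamma$ \cite[\S 1.7]{AAR},
\[
 H'(x)=-\frac{2}{\pi}\sum_{n\geq 1}\frac{\log n}{n}\sin(2\pi nx)=-\log\gamma(x)+c(1-2x)\qquad(0<x<1),
\]
where $c$ is the sum of Euler's constant and $\log 2\pi$.
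Lemma~\ref{lem:delta} gives
\[
 \frac{\partial\Sigma}{\partial w_i}=2H'(w_i)+2H'(\alpha_i)-H'(\sigma)-\sum_{j=0}^2H'(\alpha_j).
\]
The terms involving $c$ cancel, because $2w_i+2\alpha_i=2\sigma=\sigma+\sum_j\alpha_j$.
What remains is (\ref{eqn:gi}).
\end{proof}

\section{Vanishing of the canonical heights}\label{sec:main}

We now combine the results of \S\S\ref{sec:witt}--\ref{sec:sum}.

\begin{theorem}\label{thm:main}
Suppose that $w=a/N\in\Theta$.
Then $E_a$ is semistable, and for every set $T$ of primes we have
\[
 \hh_T(E_a)=2N^2\sum_{p\in T}\sum_{j\geq 1}\frac{\delta(p^jw)}{p^{2j}}\log p.
\]
In particular, $\hh(E_a)=0$.
\end{theorem}

\begin{proof}
The semistability is Lemma~\ref{lem:semistable}.
Put $c_{p,j}:=2N^2\delta(p^jw)p^{-2j}\log p$.
Let $S$ be a finite set of primes, let $k\geq 1$, and let $\overline{\sE}$ be a Hermitian model coinciding with $\sS_a$ above $S$.
We apply Proposition~\ref{prop:witt} at each prime of $S$.
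By Lemma~\ref{lem:unstable}, we obtain a model $\overline{\sE}'$, coinciding with $\sE$ outside $S$, such that
\begin{equation}\label{eqn:gain}
 \Delta(\overline{\sE}')\leq\Delta(\overline{\sE})-\sum_{p\in S}\sum_{j=1}^kc_{p,j}.
\end{equation}

First, suppose that $\sE$ coincides with $\sS_a$ above $T$.
For $S\subset T$, Theorem~\ref{thm:BG} applied to $\overline{\sE}'$ shows that the right-hand side of (\ref{eqn:gain}) is nonnegative.
Letting $S$ exhaust $T$ and $k\to\infty$, we get $\hh_T(E_a)\geq\sum_{p\in T}\sum_jc_{p,j}$.

Next, let $\varepsilon>0$.
By Propositions~\ref{prop:arch}~(1) and \ref{prop:sum}, there is a metric $h$ with
\[
 \Delta(\sS_a,h)\leq\varepsilon+\sum_{p}\sum_{j\geq 1}c_{p,j}.
\]
We apply (\ref{eqn:gain}) to $(\sS_a,h)$, let $S$ exhaust the complement of $T$, and let $k\to\infty$.
This gives $\hh_T(E_a)\leq\varepsilon+\sum_{p\in T}\sum_jc_{p,j}$.
The last assertion is the case $T=\emptyset$.
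\end{proof}

\begin{remark}
Take $N=4$, $a=(1,1,1)$, and let $T$ be the set of all primes.
The theorem gives
\[
 \hh_T(\Omega_{\PP^2}|_X)=2\log 2+8\sum_{m\equiv\pm 3\ (\mathrm{mod}\ 8)}\frac{\Lambda(m)}{m^2}\approx 3.39.
\]
\end{remark}

\begin{corollary}\label{cor:kronecker}
Let $N=4$ or $N\geq 6$, and let $E:=\Omega_{\PP^2}|_X$.
\begin{enumerate}
\item[\textup{(1)}] The bundle $E$ is stable on every finite covering of $X_{\overline{\QQ}}$, and its projective monodromy is dense in $\mathrm{PU}(2)$.
\item[\textup{(2)}] We have $\hh(E)=0$, but $\Delta(\overline{\sE})>0$ for every Hermitian model $\overline{\sE}$ of $E$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1): Here $w=(1/N,1/N,1/N)\in\Theta$.
If $N$ is even, then $m=N-1$ is prime to $2N$ and $\delta(mw)=1-3/N>0$.
If $N$ is odd, then $m=N-2$ is prime to $2N$ and $\delta(mw)=1-6/N>0$.
Thus Lemma~\ref{lem:dense} applies.

(2): The vanishing is Theorem~\ref{thm:main}.
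Any model $\sE$ coincides with $\sS_{(1,1,1)}$ above a set $T$ containing almost all primes.
Then $\Delta(\overline{\sE})\geq\hh_T(E)>0$ by Theorem~\ref{thm:main} and Lemma~\ref{lem:dense}.
\end{proof}

We finish with the infimum considered in \cite{Zhang}.
Let $L$ be the $\QQ$-line bundle $\cO(1)-\frac12\det E$ on $\PP(E)$.
A \emph{relatively ample Hermitian model} $\overline{L}$ is a $\QQ$-line bundle extending $L$ on a projective model of $\PP(E)$, ample relative to a model of $X$, together with a smooth metric of positive curvature on the fibers of $\PP(E)\to X$.
If $E$ is semistable, then $L$ is nef with $L^2=0$, and $\overline{L}^3\leq 0$ for every such model by \cite[Theorem~A]{Zhang}.

\begin{corollary}\label{cor:zhang}
If $a/N\in\Theta$ and $E=E_a$, then the infimum of $-\overline{L}^3$ over the relatively ample Hermitian models of $L$ is zero.
If $E$ is as in Corollary~\ref{cor:kronecker}, then moreover $L$ has positive degree on every curve in $\PP(E)$.
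\end{corollary}

\begin{proof}
A Hermitian model $\overline{\sE}$ gives a Hermitian $\QQ$-line bundle $\overline{L}_{\sE}:=\overline{\cO}(1)-\frac12\det\overline{\sE}$ on $\PP(\sE)$.
By the formula for the arithmetic Segre classes \cite{Mourougane},
\[
 \overline{L}_{\sE}^3=-\tfrac14\Delta(\overline{\sE})\deg\pi+c\deg\sE_{\QQ}
\]
with a universal constant $c$.
The first two expressions are unchanged when $\overline{\sE}$ is twisted by a Hermitian line bundle, so $c=0$.

Let $\varepsilon>0$.
The proof of Theorem~\ref{thm:main} produces a model $\overline{\sE}$ with $\Delta(\overline{\sE})<\varepsilon$, obtained from $\sS_a$ by the modifications of \S\ref{sec:witt}, whose metric comes from $X(\CC)$.
Pull it back to a normal projective surface $\sY'$ whose function field is Galois over $F$ and on which the Galois group $\Gamma$ acts.
A vector bundle on a normal scheme is determined inside its generic fiber by its lattices at the valuation rings.
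Hence, by Remark~\ref{rem:galois}, $\Gamma$ acts on $\PP(\sE)$ and on $L_{\sE}$.
A multiple of $L_{\sE}$ descends to the model $\PP(\sE)/\Gamma$ of $\PP(E)$, and it is ample relative to $\sY'/\Gamma$.
By the projection formula, the resulting model of $L$ satisfies
\[
 0\leq-\overline{L}^3=\tfrac14\Delta(\overline{\sE})<\varepsilon.
\]

Finally, a curve of $L$-degree zero would give a finite covering of $X$ on which $E$ has a quotient line bundle of the same slope.
For $E$ as in Corollary~\ref{cor:kronecker}, this is excluded by part (1) of that corollary.
\end{proof}

\end{document}
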